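\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{examples}{Examples}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\cu}{curl}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Capa}{Cap}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Closability of the curl on carpets and sponges]{A sharp criterion for the closability of the curl on carpets and Menger sponges}
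\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hinz and Teplyaev found Sierpinski carpets of positive area on which the adjoint of the curl has trivial domain. We determine exactly when this happens. For the carpet with ratios $(a_n)\in\ell^2$, the adjoint has trivial domain if $\sum_n (a_1\cdots a_{n-1})^{-2}/\log(1/a_n)$ diverges, and the curl is closable if this series converges. The same series decides whether the locally harmonic $1$-forms are dense in the complement of the exact ones. We then solve the closability problem on Menger sponges of any topological dimension in any Euclidean space, for forms of every degree, every exponent $1\le p\le\infty$ and every sequence of ratios. In particular, there are topologically one-dimensional Dirichlet spaces of any finite martingale dimension on which the exterior derivative on $1$-forms is closable.
\end{abstract}

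\maketitle
\tableofcontents

\section{Introduction}

This paper belongs to the study of differential forms on fractals and Dirichlet spaces, see \cite{CS03,Hino10,HiKo,HT15}. In that theory the dimension of the cotangent spaces, called the martingale dimension, can exceed the topological dimension. The basic examples are the non-self-similar Sierpinski carpets $S_\ba$ of Mackay, Tyson and Wildrick \cite{MTW}. For $\ba\in\ell^2$ they are one-dimensional sets of positive area, so they carry nonzero square integrable $2$-forms. An $L^2$ de Rham complex containing these forms requires the exterior derivative on $1$-forms, that is, the curl, to be closable.

Hinz and Teplyaev \cite[Theorem 2.1]{HT18} proved that this fails in the strongest way, with $\dom(\cu^*)=\{0\}$, provided that
\begin{equation}\label{E:HT}
\lim_n\frac{a_1\cdots a_{n-1}}{a_n}=0.
\end{equation}
They expected that the hypothesis could be weakened considerably. They also proved an abstract version \cite[Theorem 4.1]{HT18}: on a Dirichlet space with a certain carpet-like structure and martingale dimension larger than one, the exterior derivative on $1$-forms is not closable. It is natural to ask whether one-dimensionality alone is responsible.

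We show that it is not, and we find the exact threshold. By Theorem \ref{T:carpet}, the curl on $S_\ba$ is closable if an explicit series of capacities converges, and its adjoint has trivial domain if the series diverges. Divergence is also necessary and sufficient for the Hodge theorem of \cite{HT15} to hold on $S_\ba$, Corollary \ref{C:hodge}.

Theorem \ref{T:sponge} gives the complete classification on Menger sponges of topological dimension $m$ in $\R^D$. For $1<p<\infty$, the exterior derivative on $k$-forms with $k<m$ is closable in $L^p$ exactly when the sponge has positive volume. For $k\ge m$ there is a capacity threshold, which is the same for all such $k$. The endpoints $p=1$ and $p=\infty$ have their own thresholds. The case $p=\infty$ shows that under a condition weaker than \eqref{E:HT} the conclusion of Hinz and Teplyaev holds for \emph{every} measure on the carpet, Corollary \ref{C:all}.

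Several earlier results are close to ours. Alberti, Bate and Marchese \cite{ABM} proved that the gradient and the divergence can be closable in $L^p(\nu)$, $p<\infty$, only if $\nu$ is absolutely continuous. Their results also give non-closability on sponges of volume zero, and for carpets of area zero see \cite{DGJ}. They leave the exact characterization of $L^p$-closability open, and our main concern is the absolutely continuous case. For $k=0$ and $m=D-1$, the positive statements with $p<\infty$ also follow from the Poincar\'e inequalities of \cite{MTW} and of Eriksson-Bique and Gong \cite{EG1,EG2}.

By duality, the planar problem concerns Sobolev functions supported in a nowhere dense compact set. Such functions are classical in the theory of approximation in the mean, developed by Havin, Bagby, Hedberg and Polking \cite{Hav,Bag,Hed,Pol}; see \cite[Chapter 11]{AH} and \cite{HM}. That theory gives general criteria in terms of capacity. Our construction in the convergent case is its Swiss cheese construction. Each term of our series is the capacity density familiar from homogenization in perforated domains \cite{CM}. In the divergent case we have to show that the contributions of the different scales add up, and we do so by a stopping argument. The maps used for $k<m$ are in the spirit of the deformation theorem \cite{FF} and of the bending of curve families in \cite{MTW}.

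For arbitrary measures we record a criterion in top degree, Theorem \ref{T:measure}, which is a consequence of duality. We do not obtain a necessary and sufficient condition on abstract Dirichlet spaces.

Lebesgue measure in any dimension is denoted by $\lambda$, and $p,q$ are always conjugate exponents. Constants $c,C>0$ may change from line to line, but never depend on the indices $n,N,M$ of the stages of the construction.

\section{Sierpinski carpets and a series of capacities}\label{S:carpet}

Let $\ba=(a_n)_{n\ge1}$ be a sequence of reciprocals of odd integers $\ge3$. Put $\delta_0=1$ and $\delta_n=a_1\cdots a_n$. For $0<\theta\le1$ let
\[
J_n(\theta)=\bigl\{t\in\R:\ \dist\bigl(t,\delta_{n-1}(\Z+\tfrac12)\bigr)<\theta\delta_{n-1}/2\bigr\},\qquad J_n=J_n(a_n).
\]
Thus $J_n$ is the union of the open middle intervals of length $\delta_n$ of the intervals of the grid $\delta_{n-1}\Z$. The carpet of \cite{MTW} is
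\[
S=S_\ba=[0,1]^2\setminus\bigcup_{n\ge1}J_n\times J_n .
\]

In any dimension $D$, an \emph{$n$-cell} is a closed cube of the grid $\delta_n\Z^D$. Almost every $x\in[0,1]^D$ has a unique expansion $x=\sum_n\delta_n e_n(x)$ with \emph{digits} $e_n(x)\in\{0,\dots,a_n^{-1}-1\}^D$. Under $\lambda$ the digits are independent and uniformly distributed. Up to null sets, $x_i\in J_n$ means that the $i$-th entry of $e_n(x)$ is \emph{central}, that is, equal to $(a_n^{-1}-1)/2$. In particular $\lambda(S)=\prod_n(1-a_n^2)$, which is positive if and only if $\ba\in\ell^2$.

Let $\ba\in\ell^2$. We consider $\cu v=\partial_1v_2-\partial_2v_1$ as an operator from $L^2(S,\R^2)$ into $L^2(S)$, defined on the restrictions of smooth vector fields. It is well defined, because the gradient of a smooth function vanishes almost everywhere on its zero set. Put
\begin{equation}\label{E:series}
\cC(\ba)=\sum_{n=1}^\infty\frac{1}{(a_1\cdots a_{n-1})^2\,\log(1/a_n)} .
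\end{equation}

\begin{theorem}\label{T:carpet}
Let $\ba\in\ell^2$ and $S=S_\ba$.
\begin{enumerate}
\item[(i)] If $\cC(\ba)=\infty$, then $\dom(\cu^*)=\{0\}$.
\item[(ii)] If $\cC(\ba)<\infty$, then $\dom(\cu^*)$ is dense in $L^2(S)$, and $\cu$ is closable.
\end{enumerate}
\end{theorem}

Enlarging the domain of an operator can only shrink that of its adjoint. So (i) holds for any domain of $\cu$ that contains the smooth fields, as in \cite{HT18}.

\begin{examples}\mbox{}
\begin{enumerate}
\item[(i)] The $n$-th term of \eqref{E:series} is at least $a_n/\delta_{n-1}$. Under \eqref{E:HT} the terms therefore tend to infinity.
\item[(ii)] For $a_n=3^{-2^n}$ condition \eqref{E:HT} fails, but $\cC(\ba)=\infty$.
\item[(iii)] Let $\alpha>0$ and $a_n=3^{-b_n}$ with $b_n=\lceil n^\alpha\rceil\,9^{b_1+\dots+b_{n-1}}$. The $n$-th term is $1/(\lceil n^\alpha\rceil\log3)$, which tends to zero. The curl is closable for $\alpha>1$, and its adjoint has trivial domain for $\alpha\le1$.
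\end{enumerate}
\end{examples}

The gradient is closable in $L^2(S)$ for every $\ba\in\ell^2$; this is known, and is also a case of Theorem \ref{T:sponge}. Let $\cD$ be the domain of its closure. A field $v\in L^2(S,\R^2)$ is \emph{locally exact} if there are a finite relatively open cover $\{O_\alpha\}$ of $S$ and functions $h_\alpha\in\cD$ with $v=\nabla h_\alpha$ a.e.\ on $O_\alpha$. It is \emph{locally harmonic} if it is also orthogonal to $\nabla\cD$. By a partition of unity, this is the same as asking that each $h_\alpha$ be harmonic in $O_\alpha$. Let $\mathbb H$ be the closure of the space of locally harmonic fields.

\begin{corollary}\label{C:hodge}
For every $\ba\in\ell^2$ there is an orthogonal decomposition
\[
L^2(S,\R^2)=\nabla\cD\ \oplus\ \mathbb H\ \oplus\ \cu^*(\dom(\cu^*)).
\]
The locally harmonic fields are dense in $(\nabla\cD)^\perp$ if and only if $\cC(\ba)=\infty$.
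\end{corollary}

\section{Proof of Theorem \ref{T:carpet}}\label{S:proofcarpet}

We prove the main estimate in every dimension $s\ge1$ and for every exponent $1\le q<\infty$, since it will be needed again. Let
\[
\Sigma=[0,1]^s\setminus\bigcup_{n\ge1}J_n^s,
\]
and define
\begin{equation}\label{E:cn}
\cC_{s,q}(\ba)=\sum_{n\ge1}c_n,\qquad c_n=\frac{\kappa(a_n)}{\delta_{n-1}^{\,q}},\qquad
\kappa(a)=\begin{cases}a^{s-q},&q<s,\\ (\log\frac1a)^{1-s},&q=s,\\ 1,&q>s.\end{cases}
\end{equation}
Thus $\cC(\ba)=\cC_{2,2}(\ba)$. Since $a_n^s\le Cc_n$, convergence of the series implies $\ba\in\ell^s$.

\begin{proposition}\label{P:main}\mbox{}
\begin{enumerate}
\item[(i)] Suppose $\cC_{s,q}(\ba)=\infty$. Let $U\in L^1(\R^s)$ vanish a.e.\ outside $\Sigma$. Assume that $\nabla U\in L^q(\R^s)$ or, if $q=1$, only that $\nabla U$ is a finite measure. Then $U=0$.
\item[(ii)] Suppose $\cC_{s,q}(\ba)<\infty$. Then there are bounded functions $U_N\in W^{1,q}(\R^s)$, $N\ge1$, which vanish outside $\Sigma$ and are such that for a.e.\ $y\in\Sigma$ we have $U_N(y)>0$ for all large $N$.
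\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (i)]
If $\ba\notin\ell^s$, then $\lambda(\Sigma)=0$ and there is nothing to prove. Assume $\ba\in\ell^s$.

\emph{One scale.} For $y$ in an $(n-1)$-cell with centre $z$ put
\[
Y_n(y)=\delta_{n-1}^{\,s}\max(|y-z|_\infty,\delta_n)^{1-s}.
\]
We claim that
\begin{equation}\label{E:Ynorm}
\|Y_n\|_{L^p([0,1]^s)}\le Cc_n^{-1/q}.
\end{equation}
For $p=\infty$ this holds because $Y_n\le\delta_{n-1}a_n^{1-s}=1/c_n$. For $p<\infty$, scaling gives
\[
\int_{[0,1]^s}Y_n^p=\delta_{n-1}^{\,p}\int_{|y|_\infty<1/2}\max(|y|_\infty,a_n)^{p(1-s)}\,dy .
\]
The last integral is at most a constant times $a_n^{s+p(1-s)}$, $\log(1/a_n)$ or $1$, according as $q<s$, $q=s$ or $q>s$. In each case this quantity equals $\kappa(a_n)^{1-p}$. Hence $\int Y_n^p\le Cc_n^{1-p}$, which is \eqref{E:Ynorm}.

Let $Q$ be an $(n-1)$-cell with centre $z$, and let $P$ be the concentric cube of side $\delta_n/2$. Let $V\ge0$ be a Lipschitz function that vanishes on $P$, and let $V_Q$ be its mean over $Q$. By \cite[Lemma 7.16]{GT},
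\[
|V(x)-V_Q|\le C\int_Q|x-y|^{1-s}|\nabla V(y)|\,dy\qquad\text{for a.e. }x\in Q.
\]
The mean of $|x-y|^{1-s}$ over $x\in P$ is at most $C\max(|y-z|_\infty,\delta_n)^{1-s}$. Averaging over $P$ and multiplying by $\lambda(Q)$, we obtain
\begin{equation}\label{E:cell}
\int_QV\le C\int_QY_n|\nabla V| .
\end{equation}

\emph{Separating the scales.} Let $\theta_n$ be the smallest odd multiple of $a_n$ with $\theta_n\ge2^{-n/s}$. Then $\theta_n\le1$ and $\theta_n\le2^{-n/s}+2a_n$, so $\sum_n\theta_n^s<\infty$. The set $B_n=J_n(\theta_n)^s$ is, up to a null set, a union of $n$-cells, and it has measure $\theta_n^s$ in the unit cube. Since $\delta_{n-1}\le3^{1-n}$,
\begin{equation}\label{E:far}
Y_n\le\delta_{n-1}(\theta_n/2)^{1-s}\le C(2/3)^n\qquad\text{outside }B_n .
\end{equation}

Fix $N\le M$ and put
\[
G_n=[0,1]^s\setminus\bigcup_{N\le j<n}B_j\quad(n\ge N),\qquad G=\bigcap_{n\ge N}G_n .
\]
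Up to a null set, $G_n$ is a union of $(n-1)$-cells. The sets $G_n\cap B_n$ are pairwise disjoint. Let
\[
t_n=\min(1,c_n),\qquad T=\sum_{n=N}^Mt_n,\qquad Z=\sum_{n=N}^Mt_nY_n\one_{G_n}.
\]
Note that $T\to\infty$ as $M\to\infty$. By \eqref{E:far} we have $Z\le C+\sum_{n=N}^M t_nY_n\one_{G_n\cap B_n}$, and the terms of this sum have disjoint supports. By \eqref{E:Ynorm} and $t_n\le c_n$, we have $\|t_nY_n\|_p^p\le Ct_n$ if $p<\infty$, and $\|t_nY_n\|_\infty\le C$ if $p=\infty$. In both cases
\begin{equation}\label{E:Z}
\|Z\|_{L^p([0,1]^s)}\le C(1+T^{1/p}).
\end{equation}

\emph{Conclusion.} Let $A$ be the $L^q$-norm of $\nabla U$, or its total variation if $q=1$. Let $V=|U*\varphi_\varepsilon|$, where $\varphi_\varepsilon$ is a standard mollifier. Then $\|\nabla V\|_q\le A$. For small $\varepsilon$, the function $V$ vanishes on all the cubes $P$ of all stages $n\le M$. We sum \eqref{E:cell} over the cells of $G_n$, multiply by $t_n$ and sum over $n$. With \eqref{E:Z} this gives
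\[
T\int_GV\le\sum_{n=N}^Mt_n\int_{G_n}V\le C\int Z|\nabla V|\le CA(1+T^{1/p}).
\]
Let $\varepsilon\to0$ and then $M\to\infty$. Since $p>1$, it follows that $U=0$ a.e.\ on $G$. Finally, $\lambda([0,1]^s\setminus G)\le\sum_{j\ge N}\theta_j^s$, which tends to zero as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of (ii)]
Convergence of the series forces $q\le s$ and $s\ge2$. In an $(n-1)$-cell with centre $z$ write $r=2|y-z|_\infty/\delta_{n-1}$. We define a Lipschitz function $\phi_n$ on $\R^s$ which is $0$ for $r\le a_n$ and $1$ for $r\ge\vartheta_n$. If $q<s$, we take $\vartheta_n=3a_n$ and interpolate linearly in $r$. If $q=s$, we take $\vartheta_n=\sqrt{a_n}$ and interpolate linearly in $\log r$. In both cases $\phi_n=0$ on $J_n^s$, and
\[
\int_{[0,1]^s}|\nabla\phi_n|^q=\frac{2^qs}{\delta_{n-1}^{\,q}}\int_{a_n}^{\vartheta_n}\Bigl|\frac{d\phi_n}{dr}\Bigr|^qr^{s-1}\,dr\le Cc_n .
\]
Moreover, the set $\{\phi_n\ne1\}$ has measure $\vartheta_n^s\le Cc_n$ in the unit cube.

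Let $\Sigma_{N-1}=[0,1]^s\setminus\bigcup_{n<N}J_n^s$ and
\[
U_N(y)=\dist(y,\R^s\setminus\Sigma_{N-1})\,\inf_{n\ge N}\phi_n(y).
\]
The gradients of the finite minima $\min_{N\le n\le M}\phi_n$ are dominated by $(\sum_n|\nabla\phi_n|^q)^{1/q}$, which belongs to $L^q([0,1]^s)$. Hence $U_N\in W^{1,q}(\R^s)$. Clearly $U_N$ is bounded and vanishes outside $\Sigma$. Almost every $y\in\Sigma$ is an interior point of every $\Sigma_{N-1}$ and, by the Borel--Cantelli lemma, satisfies $\phi_n(y)=1$ for all large $n$. For such $y$ we have $U_N(y)>0$ for all large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:carpet}]
Extend functions and fields on $S$ by zero, and write $(z_1,z_2)^\perp=(z_2,-z_1)$. The relation $\cu^*U=w$ means that $\int U\cu v=\int w\cdot v$ for all smooth $v$. In other words, $w=(\nabla U)^\perp$ as distributions on $\R^2$. Since $S$ is closed, the gradient of a function supported in $S$ is supported in $S$. Therefore
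\begin{equation}\label{E:adj}
\dom(\cu^*)=\{U\in W^{1,2}(\R^2):U=0\text{ a.e.\ outside }S\},\qquad\cu^*U=(\nabla U)^\perp .
\end{equation}
Statement (i) is now Proposition \ref{P:main}(i) with $s=q=2$.

For (ii), let $\xi\in L^2(S)$ be orthogonal to $\dom(\cu^*)$. Then $\int\xi fU_N=0$ for all smooth $f$, with $U_N$ as in Proposition \ref{P:main}(ii). So $\xi U_N=0$ a.e.\ for every $N$, and $\xi=0$. Thus the adjoint is densely defined, and $\cu$ is closable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:hodge}]
Let $\mathcal Z$ be the space of locally exact fields. We first show that $\mathcal Z^\perp$ is the range of $\cu^*$.

Let $U\in\dom(\cu^*)$ and $v\in\mathcal Z$. Choose smooth functions $\chi_\alpha$ with $\sum_\alpha\chi_\alpha=1$ near $S$ and $S\cap\supp\chi_\alpha\subset O_\alpha$. Then
\[
\int v\cdot(\nabla U)^\perp=\sum_\alpha\int_S\nabla h_\alpha\cdot(\nabla(\chi_\alpha U))^\perp=0 .
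\]
Indeed, each term vanishes if $h_\alpha$ is smooth, and hence for $h_\alpha\in\cD$ by approximation.

Conversely, let $w\in\mathcal Z^\perp$. Its extension by zero is divergence free on $\R^2$. Hence $w=(\nabla U)^\perp$ for some $U\in W^{1,2}(\R^2)$ that vanishes outside $[0,1]^2$. For a.e.\ $y$,
\[
2\pi U(y)=\int\frac{(y-x)\cdot\nabla U(x)}{|y-x|^2}\,dx=\int_S\frac{(y-x)^\perp}{|y-x|^2}\cdot w(x)\,dx .
\]
If $y\notin S$, the field $x\mapsto(y-x)^\perp/|y-x|^2$ is smooth and curl free near $S$, so it belongs to $\mathcal Z$. Thus $U=0$ a.e.\ outside $S$, and $w=\cu^*U$ by \eqref{E:adj}.

For $\ba\in\ell^2$ the measure $\lambda|_S$ is doubling and supports a $(1,2)$-Poincar\'e inequality \cite[Proposition 3.1 and Theorem 1.6]{MTW}. By \cite[Theorem 5.1]{HaKo} this implies $\|f-f_S\|_{L^2(S)}\le C\|\nabla f\|_{L^2(S)}$, where $f_S$ is the mean of $f$. So $\nabla\cD$ is closed. Since $\nabla\cD\subset\mathcal Z$, we obtain $\overline{\mathcal Z}=\nabla\cD\oplus\mathbb H$, and the decomposition follows. By \eqref{E:adj} the operator $\cu^*$ is injective, so the last assertion follows from Theorem \ref{T:carpet}.
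\end{proof}

\section{Exterior derivatives on Menger sponges}\label{S:sponge}

Fix integers $0\le m<D$ and an arbitrary sequence $\ba$ as in Section \ref{S:carpet}. From now on
\[
H_n=\{x\in\R^D:\ x_i\in J_n\text{ for at least }m+1\text{ indices }i\},\qquad S=[0,1]^D\setminus\bigcup_{n\ge1}H_n .
\]
The carpet is the case $D=2$, $m=1$. For $D=3$, $m=1$ and $a_n\equiv1/3$ we get the classical Menger sponge.

Call a digit \emph{admissible} if it has at most $m$ central entries, and call an $n$-cell in $[0,1]^D$ \emph{retained} if its $n$ digits are admissible. Then $S$ is the set of points that lie in a retained $n$-cell for every $n$. It contains all faces of dimension at most $m$ of all retained cells, because on such a face at least $D-m$ coordinates avoid all later sets $J_j$. On the other hand, $S$ misses the dual $(D-m-1)$-skeleton of each grid $\delta_n\Z^D$. So it can be mapped into the $m$-skeleton by a continuous map that moves points by at most $\sqrt D\,\delta_n$. Hence $S$ has topological dimension $m$.

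The \emph{natural measure} $\mu$ is the law of $\sum_n\delta_ne_n$, where the $e_n$ are independent and uniformly distributed among the admissible digits. It has support $S$ and does not charge the hyperplanes of the grids. The proportion of inadmissible digits at stage $n$ lies between $a_n^{m+1}$ and $Ca_n^{m+1}$. So if $\ba\in\ell^{m+1}$, then $\lambda(S)>0$ and $\mu=\lambda|_S/\lambda(S)$. Otherwise $\lambda(S)=0$.

Let $\nu$ be a finite Borel measure on $\R^D$ with compact support. We write $X_p=L^p(\nu)$ for $1\le p<\infty$, and $X_\infty=C(\supp\nu)$ with the supremum norm. The same symbols are used for forms with coefficients in these spaces. For $0\le k<D$ let $d_k$ be the exterior derivative on smooth $k$-forms on $\R^D$. Let $\cN_k$ be the closed space of those $(k+1)$-forms $\xi\in X_p$ for which there are smooth $k$-forms $\omega_j$ with
\[
\omega_j\to0\quad\text{and}\quad d\omega_j\to\xi\qquad\text{in }X_p .
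\]
The operator $d_k$ is \emph{closable} if $\cN_k=\{0\}$. We call it \emph{totally non-closable} if $\cN_k$ contains every $(k+1)$-form in $X_p$. By Lemma \ref{L:dual} below, this means that its adjoint has trivial domain.

\begin{theorem}\label{T:sponge}
Let $0\le m<D$, $0\le k<D$ and $1\le p\le\infty$, let $\ba$ be arbitrary, and let $\nu=\mu$. Then $d_k$ is closable if the condition in the following table holds, and it is totally non-closable otherwise.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
 & $p=1$ & $1<p<\infty$ & $p=\infty$\\ \hline
$k<m$ & $\ba\in\ell^{m-k}$ & $\ba\in\ell^{m+1}$ & always\\ \hline
$k\ge m$ & never & $\cC_{m+1,q}(\ba)<\infty$ & $\cC_{m+1,1}(\ba)<\infty$
\end{tabular}
\end{center}
Here $q=p/(p-1)$, and the series are those of \eqref{E:cn}.
\end{theorem}

\begin{corollary}\label{C:all}
Let $k\ge m$.
\begin{enumerate}
\item[(i)] If $\sum_na_n^m/\delta_{n-1}=\infty$, then $d_k$ is totally non-closable in $L^p(\nu)$ for every finite Borel measure $\nu$ on $S$ and every $1\le p<\infty$.
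\item[(ii)] Otherwise there is a finite measure $\nu$, equivalent to $\mu$, such that $d_k$ is closable in $L^p(\nu)$ for every $1\le p<\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
For a carpet of positive area, the series in Corollary \ref{C:all} is comparable to the total perimeter of the holes. Condition \eqref{E:HT} says that its terms tend to infinity. By Theorem \ref{T:sponge}, divergence alone implies that every continuous function on $S$ is the uniform limit of $\cu v_j$ for some smooth fields $v_j$ that tend to zero uniformly on $S$.
\end{remark}

The next corollary concerns the derivation $\partial_1(g\,\partial f)=\partial g\wedge\partial f$ of \cite[Section 4]{HT18}. There one of $f,g$ belongs to a fixed core and the other to the domain of the Dirichlet form. We take the smooth functions as the core and $\mu$ as the energy dominant measure.

\begin{corollary}\label{C:dirichlet}
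Let $D\ge2$, $m=1$ and $\ba\in\ell^2$. The closure of $f\mapsto\int|\nabla f|^2d\mu$ is a strongly local regular Dirichlet form of martingale dimension $D$ on the topologically one-dimensional space $S$. The derivation $\partial_1$ is closable if $\cC(\ba)<\infty$, and its adjoint has trivial domain if $\cC(\ba)=\infty$.
\end{corollary}

Thus the structural Assumption 4.2 in \cite[Theorem 4.1]{HT18} cannot be replaced by topological one-dimensionality. The proofs are given in Section \ref{S:proofsponge}, after some preparation.

\section{Duality, projections and general measures}\label{S:dual}

Let $\nu$ and $X_p$ be as above. The dual of $X_p$ is $L^q(\nu)$ for $p<\infty$, and the space of finite measures on $\supp\nu$ for $p=\infty$. We denote the pairing by $(u,\xi)$. Let $\dom(d_k^*)$ be the set of $(k+1)$-forms $u$ in the dual space such that
\[
|(u,d\omega)|\le C_u\|\omega\|_{X_p}\qquad\text{for all smooth $k$-forms }\omega .
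\]
For $K\subset\{1,\dots,D\}$ we write $dx_K$ for the corresponding basic form, $u_K$ for the corresponding coefficient of $u$, and $x_K=(x_i)_{i\in K}$. The first lemma is standard; duality of this kind is used for gradients in \cite{BBS}.

\begin{lemma}\label{L:dual}
The space $\cN_k$ is the annihilator of $\dom(d_k^*)$. In particular, $d_k$ is totally non-closable if and only if $\dom(d_k^*)=\{0\}$. If $p<\infty$, $u\in\dom(d_k^*)$ and $\xi\in\cN_k$, then $\langle u,\xi\rangle=0$ $\nu$-a.e.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $u\in\dom(d_k^*)$ if and only if there is $w$ such that the functional given by the pair $w,u$ annihilates the graph of $d_k$. A pair $(0,\xi)$ lies in the closure of the graph if and only if all these functionals vanish on it. This proves the first two claims. For smooth $f$, the identity $f\,d\omega=d(f\omega)-df\wedge\omega$ shows that $fu\in\dom(d_k^*)$. So $\int f\langle u,\xi\rangle\,d\nu=0$ for all smooth $f$.
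\end{proof}

\begin{lemma}\label{L:scalar}
Let $p<\infty$ and $\nu=\rho\lambda$. Suppose that $V_j\in W^{1,1}(\R^D)$, $j\ge1$, satisfy $V_j=u_j\rho$ and $\nabla V_j=w_j\rho$ with $u_j,|w_j|\in L^q(\nu)$. If at $\nu$-a.e.\ point some $V_j$ is nonzero, then every $d_k$ is closable.
\end{lemma}

\begin{proof}
For $|K|=k+1$ we have $(d\omega)_K=\sum_{i\in K}\pm\partial_i\omega_{K\setminus\{i\}}$. Integration by parts gives
\[
|(u_j\,dx_K,d\omega)|=\Bigl|\int V_j\,(d\omega)_K\,d\lambda\Bigr|\le C\int|w_j||\omega|\,d\nu .
\]
So $u_j\,dx_K\in\dom(d_k^*)$. By Lemma \ref{L:dual}, every $\xi\in\cN_k$ satisfies $u_j\xi_K=0$ $\nu$-a.e.\ for all $j$ and $K$.
\end{proof}

We will use the standard fact that a compactly supported finite measure whose distributional gradient is a finite measure has a density in $BV$. Indeed, its mollifications are bounded in $W^{1,1}$ and hence relatively compact in $L^1$. In the next lemma, for $p<\infty$ we identify $u$ with the measure $u\nu$.

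\begin{lemma}\label{L:project}
Let $\nu$ be supported in $[0,1]^D$, and suppose that $p=\infty$ or $\nu\le C\lambda$. Let $u\in\dom(d_k^*)$, $|K|=k+1$ and $\emptyset\ne I\subset K$. For a smooth function $\phi$ of the variables $x_{I^c}$, let $U$ be the image of the measure $\phi\,u_K$ under $x\mapsto x_I$. Then $U$ has an integrable density. Its gradient belongs to $L^q(\R^I)$ if $p<\infty$, and is a finite measure if $p=\infty$. If $U=0$ for every $\phi$, then $u_K=0$.
\end{lemma}

\begin{proof}
Let $i\in I$, $\psi\in C_c^\infty(\R^I)$ and $\omega=\psi(x_I)\phi(x_{I^c})\,dx_{K\setminus\{i\}}$. Since $I\setminus\{i\}\subset K\setminus\{i\}$,
\[
d\omega=\pm\,\phi\,\partial_i\psi\,dx_K+\psi\,d\phi\wedge dx_{K\setminus\{i\}} .
\]
Pairing with $u$ gives
\[
\Bigl|\int\partial_i\psi\,dU\Bigr|\le C\|\psi(x_I)\|_{X_p}\le C\|\psi\|_{L^p(\R^I)},
\]
with $C$ independent of $\psi$. This proves the claims about $U$. The last claim holds because the products $\psi\phi$ span a dense subspace of $C([0,1]^D)$.
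\end{proof}

In top degree, which for $D=2$ is the case of the curl, the condition of Lemma \ref{L:scalar} is also necessary. The rest of this section records this fact and is not needed for Theorem \ref{T:sponge}. For $1<p<\infty$ and a density $\rho$ put
\[
\Capa_\rho(A)=\inf\Bigl\{\int(|U|^q+|\nabla U|^q)\rho^{1-q}\,d\lambda:\ U\in W^{1,1}(\R^D),\ U\ge1\text{ a.e.\ on }A\Bigr\},
\]
with the conventions $0^{1-q}=\infty$ and $0\cdot\infty=0$. The following is an analogue of Hamza's one-dimensional criterion \cite[Theorem 3.1.6]{FOT}.

\begin{theorem}\label{T:measure}
Let $1<p<\infty$, and let $\nu$ be a finite Borel measure on $\R^D$ with compact support. The following are equivalent.
\begin{enumerate}
\item[(a)] $d_{D-1}$ is closable in $L^p(\nu)$.
\item[(b)] Every $d_k$ is closable in $L^p(\nu)$.
\item[(c)] $\nu=\rho\lambda$, and $\nu$ is concentrated on a countable union of Borel sets $A_j$ with $\Capa_\rho(A_j)<\infty$.
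\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{L:scalar} shows that (c) implies (b), and (b) contains (a).

Assume (a), and identify $D$-forms with functions. Then $u\in\dom(d_{D-1}^*)$ means that $\nabla(u\nu)=w\nu$ for some $w\in L^q(\nu,\R^D)$. In this case $u\nu=U\lambda$ with $U\in BV$. By Lemma \ref{L:dual}, there is a sequence $(u_j)$ of such functions that is dense in $L^q(\nu)$. At $\nu$-a.e.\ point some $u_j$ is nonzero. Since every $u_j\nu$ is absolutely continuous, so is $\nu$; write $\nu=\rho\lambda$. Then $U_j=u_j\rho$ belongs to $W^{1,1}$, and $\int(|U_j|^q+|\nabla U_j|^q)\rho^{1-q}<\infty$. The sets $\{|U_j|>1/l\}$, $j,l\ge1$, satisfy (c).
\end{proof}

A set $O$ is \emph{$q$-quasi-open} if there are open sets $O_j$, with $W^{1,q}$-capacity tending to zero, such that each $O\cup O_j$ is open. Countable unions of such sets are quasi-open. So is $\{U\ne0\}$ for the quasi-continuous version of any $U\in W^{1,q}$; see \cite[Chapter 6]{AH}.

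\begin{corollary}
Let $1<p<\infty$, let $E\subset\R^D$ be a bounded Borel set, and let $\nu=\lambda|_E$. Then $d_{D-1}$ is closable if and only if $E$ agrees with a $q$-quasi-open set up to a null set. It is totally non-closable if and only if every $q$-quasi-open set $O$ with $\lambda(O\setminus E)=0$ is null.
\end{corollary}

\begin{proof}
Here $\dom(d_{D-1}^*)$ consists of the $U\in W^{1,q}(\R^D)$ that vanish a.e.\ outside $E$. For each such $U$, the set $\{U\ne0\}$ is quasi-open and is contained in $E$ up to a null set.

Conversely, let $O$ be quasi-open with $\lambda(O\setminus E)=0$. Take $O_j$ as in the definition, and functions $0\le g_j\le1$ with $g_j=1$ a.e.\ on $O_j$ and $\|g_j\|_{W^{1,q}}\to0$. Let $B\supset E$ be an open ball. The functions $(1-g_j)\dist(\cdot,\R^D\setminus(B\cap(O\cup O_j)))$ belong to $\dom(d_{D-1}^*)$, and at a.e.\ point of $O$ one of them is positive. Both assertions now follow from Lemma \ref{L:dual} and the separability of $L^q(\nu)$.
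\end{proof}

\section{Proof of Theorem \ref{T:sponge}}\label{S:proofsponge}

Continuous forms are dense in $L^p(\nu)$ for $p<\infty$. Hence total non-closability for one exponent implies it for every smaller exponent. We use this without further comment.

For $t\in\R$ let $y_n(t)=(t-z)/\delta_n$, where $z$ is a point of $\delta_{n-1}(\Z+\frac12)$ nearest to $t$. Then $t\in J_n$ means $|y_n(t)|<1/2$. If $\beta\in C_c^\infty((-\frac32,\frac32))$, then $\beta\circ y_n$ is smooth on $\R$, because $3\delta_n\le\delta_{n-1}$. Let
\[
H_n^*=\{x:\ |y_n(x_i)|<3/2\text{ for at least }m+1\text{ indices }i\}.
\]
Each open $n$-cell is either contained in $H_n^*$ or disjoint from it, and the same holds for $H_n$. Under $\lambda|_{[0,1]^D}$, the indicators $\one_{H_n^*}$ are independent, with means at most $Ca_n^{m+1}$. The same is true under $\mu$, since the proportion of admissible digits is at least $(2/3)^D$. So for either measure and every $L\ge1$,
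\begin{equation}\label{E:moment}
\int L^{\sum_{n=N}^M\one_{H_n^*}}\le\exp\Bigl(CL\sum_{n=N}^Ma_n^{m+1}\Bigr).
\end{equation}

The first lemma settles all cases with $p<\infty$ and $\ba\notin\ell^{m+1}$. In these cases the condition in the table fails.

\begin{lemma}\label{L:null}
If $\ba\notin\ell^{m+1}$ and $p<\infty$, then every $d_k$ is totally non-closable.
\end{lemma}

\begin{proof}
We may assume $p>1$. Choose an odd function $\sigma\in C_c^\infty((-\frac32,\frac32))$ with $\sigma'\ge0$ on $|t|\ge\frac12$ and $\sigma'=1$ on $[\frac12,1]$. Choose $0\le\eta\in C_c^\infty((-\frac12,\frac12))$ with $\eta=1$ on $[-\frac3{10},\frac3{10}]$. Put
\[
\tau_n(x)=\delta_n\,\sigma(y_n(x_1))\prod_{i=2}^{m+1}\eta(y_n(x_i)),\qquad b_n=\int\partial_1\tau_n\,d\mu .
\]
Then $|\tau_n|\le C\delta_n$ and $|\nabla\tau_n|\le C\one_{H_n^*}$. If $x\in S$ and the product over $i$ is nonzero, then $x_1\notin J_n$. Hence $\partial_1\tau_n\ge0$ on $S$.

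Moreover, $\partial_1\tau_n=1$ when the following two independent events occur.
\begin{itemize}
\item In the $n$-th digit, entry $1$ exceeds the central value by one, entries $2,\dots,m+1$ are central, and the other entries are not central.
\item In the $(n+1)$-st digit, entry $1$ is below the central value, entries $2,\dots,m+1$ select subintervals of $[\frac15,\frac45]$ in the subdivision of $[0,1]$ into $a_{n+1}^{-1}$ equal parts, and the other entries are not central.
\end{itemize}
All these digits are admissible, and the events have probabilities at least $(2/3)^Da_n^{m+1}$ and $3^{-D}$. Therefore $b_n\ge c\,a_n^{m+1}$.

For $i\ne1$, the function $\partial_i\tau_n$ is odd under the reflection of an $(n-1)$-cell in the first coordinate. This reflection preserves $\mu$ on the cell. Let $\mathbf e=(1,0,\dots,0)$. Since $\tau_n$ is periodic and $\mu$ is the same, up to translation, on all retained $(n-1)$-cells,
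\begin{equation}\label{E:mean}
\int_Q\nabla\tau_n\,d\mu=\mu(Q)\,b_n\mathbf e\qquad\text{for every $j$-cell $Q$ with }j<n .
\end{equation}

For each $N$ choose $M$ with $1\le\sum_{n=N}^Ma_n^{m+1}\le2$, and put $g_N=\sum_{n=N}^M\tau_n\big/\sum_{n=N}^Mb_n$. Then $g_N\to0$ uniformly. By \eqref{E:moment}, the gradients $\nabla g_N$ are bounded in $L^p(\mu)$. Indicators of cells span a dense subspace of $L^q(\mu)$, so \eqref{E:mean} shows that $\nabla g_N\to\mathbf e$ weakly.

For smooth $f$ and $|K|=k$, the forms $fg_N\,dx_K$ therefore tend to zero, while their derivatives tend weakly to $f\,dx_1\wedge dx_K$. The closure of the graph of $d_k$ is weakly closed, so this limit belongs to $\cN_k$. Permuting the coordinates, we see that $\cN_k$ contains all smooth $(k+1)$-forms.
\end{proof}

\begin{lemma}\label{L:high}
Theorem \ref{T:sponge} holds for $k\ge m$.
\end{lemma}

\begin{proof}
Let $s=m+1$ and let $\Sigma\subset\R^s$ be as in Section \ref{S:proofcarpet}. Then
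\[
S=\{x:\ x_I\in\Sigma\text{ for all }I\text{ with }|I|=s\}.
\]

Suppose that $1<p\le\infty$ and $\cC_{s,q}(\ba)=\infty$. If $p<\infty$, then by Lemma \ref{L:null} we may assume $\ba\in\ell^s$, so that $\mu\le C\lambda$. Let $u\in\dom(d_k^*)$ and $|K|=k+1$. Since $k\ge m$, we can choose $I\subset K$ with $|I|=s$. The functions $U$ of Lemma \ref{L:project} are supported in $\Sigma$, so they vanish by Proposition \ref{P:main}(i). Hence $u=0$, and $d_k$ is totally non-closable. If $p$ is close to $1$, then $q>s$ and the series always diverges. This also settles the case $p=1$.

Now suppose that $1<p\le\infty$ and $\cC_{s,q}(\ba)<\infty$. Then $\ba\in\ell^s$. With $U_N$ as in Proposition \ref{P:main}(ii), put
\[
V_N(x)=\prod_{|I|=s}U_N(x_I).
\]
These functions are bounded and belong to $W^{1,q}(\R^D)$. They vanish outside the closed set $S$, and so do their gradients. At a.e.\ point of $S$ they are positive for large $N$. If $p<\infty$, Lemma \ref{L:scalar} shows that $d_k$ is closable.

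If $p=\infty$, consider the integrable density
\begin{equation}\label{E:rho}
\rho=\one_S\Bigl(1+\sum_{N\ge1}2^{-N}\frac{|\nabla V_N|}{1+\|\nabla V_N\|_{L^1}}\Bigr).
\end{equation}
For each $N$, both $V_N/\rho$ and $\nabla V_N/\rho$ are bounded on $S$. By Lemma \ref{L:scalar}, $d_k$ is closable in $L^r(\rho\lambda)$ for every $1\le r<\infty$. Uniform convergence on $S$ implies convergence in these spaces, and $\rho\lambda$ has support $S$. So $d_k$ is closable in $X_\infty$.
\end{proof}

\begin{lemma}\label{L:low}
If $k<m$, $1<p<\infty$ and $\ba\in\ell^{m+1}$, then $d_k$ is closable.
\end{lemma}

\begin{proof}
We construct elements of $\dom(d_k^*)$ by pulling back forms under maps that have low rank on the holes. Fix $\beta\in C_c^\infty((-\frac32,\frac32))$ with $0\le\beta\le1$ and $\beta=1$ on $[-\frac12,\frac12]$. Define
\[
\chi_n(x)=1-\prod_{|I|=m+1}\Bigl(1-\prod_{i\in I}\beta(y_n(x_i))\Bigr),
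\]
and define a smooth map $\Psi_n:\R^D\to\R^D$ by
\[
\Psi_n(x)_i=x_i-\delta_n\,\chi_n(x)\,\beta(y_n(x_i))\,y_n(x_i).
\]
It has the following properties.
\begin{enumerate}
\item[(a)] A coordinate in $\delta_{n-1}\Z$ is unchanged. Any other coordinate stays in its open interval of this grid, since it moves towards the midpoint. In particular, for $j<n$ the map $\Psi_n$ sends each open $j$-cell into itself, and likewise the complement of each open $j$-cell.
\item[(b)] The derivative satisfies $\|\Psi_n'\|\le L$, with $L\ge1$ independent of $n$, because $|\nabla\chi_n|\le C/\delta_n$. The map $\Psi_n$ is the identity near every point outside $H_n^*$.
\item[(c)] On the open set $H_n$ we have $\chi_n=1$. So near each point of $H_n$ at least $m+1$ components of $\Psi_n$ are constant, and $\Psi_n'$ has rank at most $D-m-1$ there.
\end{enumerate}

Fix $N$. Put $h=\sum_{n\ge N}\one_{H_n^*}$ and $\Phi_M=\Psi_N\circ\Psi_{N+1}\circ\dots\circ\Psi_M$. Let $x$ lie on no grid hyperplane. By (a), the point $\Psi_{n+1}\circ\dots\circ\Psi_M(x)$ lies in the same open $n$-cell as $x$. Hence it belongs to $H_n$, or to $H_n^*$, exactly when $x$ does. The chain rule now gives
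\[
\|\Phi_M'(x)\|\le L^{h(x)},\qquad\operatorname{rank}\Phi_M'(x)\le D-m-1\quad\text{if }x\in\bigcup_{n=N}^MH_n .
\]
If $h(x)=0$, then $\Phi_M$ is the identity near $x$. By \eqref{E:moment}, every power of $L^h$ is integrable over the unit cube.

Let $Q$ be a retained $(N-1)$-cell, and let $\alpha$ be a smooth $(D-k-1)$-form with compact support in the interior of $Q$. The forms $\Phi_M^*\alpha$ and $d\Phi_M^*\alpha=\Phi_M^*d\alpha$ are supported in $Q$ and are bounded by $CL^{Dh}$. Along a subsequence they converge weakly in $L^q(\R^D)$ to forms $\gamma$ and $d\gamma$.

Since $k<m$, the degree $D-k-1$ of $\alpha$ exceeds $D-m-1$. Therefore $\Phi_M^*\alpha=0$ a.e.\ on $H_n$ for $N\le n\le M$. It follows that $\gamma$, and hence $d\gamma$, vanishes a.e.\ on the open set $\R^D\setminus S$. For every smooth $k$-form $\omega$ we obtain
\[
\Bigl|\int_Sd\omega\wedge\gamma\Bigr|=\Bigl|\int_S\omega\wedge d\gamma\Bigr|\le C\|\omega\|_{L^p(S)} .
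\]
So the Hodge dual of $\gamma$ belongs to $\dom(d_k^*)$.

Let $\xi\in\cN_k$. By Lemma \ref{L:dual}, $\xi\wedge\gamma=0$ a.e.\ on $S$. But $\gamma=\alpha$ a.e.\ on $\{h=0\}$, and $Q$ and $\alpha$ were arbitrary. Hence $\xi=0$ a.e.\ on $S\cap\{h=0\}$. The remaining part of $S$ has measure at most $C\sum_{n\ge N}a_n^{m+1}$, which tends to zero as $N\to\infty$.
\end{proof}

\begin{lemma}\label{L:ends}
Theorem \ref{T:sponge} holds for $k<m$ and $p\in\{1,\infty\}$.
\end{lemma}

\begin{proof}
Let $p=\infty$ and $\xi\in\cN_k$. All $(k+1)$-dimensional faces of retained cells lie in $S$. By Stokes' theorem, $\xi$ has integral zero over each of them. Every point of $S$ lies in arbitrarily small retained cells, and these have faces in all coordinate directions. Since $\xi$ is continuous, $\xi=0$.

Next let $p=1$ and $\ba\in\ell^{m-k}$. Then $\mu$ is a multiple of $\lambda|_S$. Fix $K$ with $|K|=k+1$. Let $T_N$ be the set of points of $\R^{K^c}$ that have at most $m-k-1$ coordinates in $J_n$ for every $n\ge N$. Let $f$ be smooth with compact support in the interior of a retained $(N-1)$-cell. The bounded function $f(x)\one_{T_N}(x_{K^c})$ vanishes outside $S$. Its derivatives in the variables $x_K$ are also bounded and vanish outside $S$. Integration by parts in these variables shows that
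\[
f(x)\one_{T_N}(x_{K^c})\,dx_K\in\dom(d_k^*).
\]
By Lemma \ref{L:dual}, every $\xi\in\cN_k$ has $\xi_K=0$ a.e.\ on $S\cap\{x_{K^c}\in T_N\}$. The remaining part of $S$ has measure at most $C\sum_{n\ge N}a_n^{m-k}$. So $d_k$ is closable.

Finally let $p=1$ and $\ba\notin\ell^{m-k}$. By Lemma \ref{L:null} we may assume $\ba\in\ell^{m+1}$. Let $u\in\dom(d_k^*)$ and apply Lemma \ref{L:project} with $I=K$. The resulting function $U$ is Lipschitz on $\R^K$. Since $u$ is bounded, $|U(y)|\le C\lambda(S_y)$ for a.e.\ $y$, where $S_y\subset\R^{K^c}$ is the slice of $S$ over $x_K=y$.

Let $z$ be the centre of an $(N-1)$-cell of $\R^K$. For every $M\ge N$, the set $\bigcap_{n=N}^MJ_n^{k+1}$ is an open neighbourhood of $z$. Fix $m-k$ of the $D-k-1$ indices in $K^c$. If $y$ lies in this neighbourhood and $N\le n\le M$, then no point of $S_y$ has all these $m-k$ coordinates in $J_n$. By independence of the digits and continuity of $U$,
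\[
|U(z)|\le C\prod_{n=N}^M(1-a_n^{m-k}),
\]
which tends to zero as $M\to\infty$. The centres $z$ are dense, so $U=0$. Hence $u=0$.
\end{proof}

Lemmas \ref{L:null}--\ref{L:ends} cover all entries of the table, and Theorem \ref{T:sponge} is proved.

\begin{proof}[Proof of Corollary \ref{C:all}]
The series is $\cC_{m+1,1}(\ba)$. If it diverges, then by Theorem \ref{T:sponge} every continuous $(k+1)$-form on $S$ is the uniform limit of $d\omega_j$ for some $\omega_j$ that tend to zero uniformly on $S$. This gives (i). For (ii) take $\nu=\rho\lambda$ with $\rho$ as in \eqref{E:rho}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:dirichlet}]
By Theorem \ref{T:sponge}, $d_0$ is closable in $L^2(\mu)$. By the chain rule and the locality of the gradient, the closure of the energy is a strongly local regular Dirichlet form with the smooth functions as a core. The energy densities are $\nabla f\cdot\nabla g$. So the cotangent spaces are $\R^D$ and the martingale dimension is $D$.

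The derivation $\partial_1$ extends $d_1$. It is also contained in the closure of the graph of $d_1$: in $g\,\partial f$, approximate the non-smooth factor by smooth functions in the norm of the Dirichlet space. Thus the two graphs have the same closure, and the assertion is Theorem \ref{T:sponge} with $k=m=1$ and $p=2$.
\end{proof}

\end{document}
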